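\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\bcmd}{{\sc bcmd}\xspace}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the FPT $4$-Approximation for Diameter Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Frati, Gaspers, Gudmundsson, and Mathieson gave an FPT $4$-approximation algorithm for minimizing the diameter of a weighted graph by adding edges within a budget. We give a short, self-contained proof of their theorem, with a slightly better running time.
\end{abstract}

\section{Introduction}

We consider the task of buying new edges for a network, within a given budget, so that its diameter becomes as small as possible.

Let us fix the notation. Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices and $[V]^2$ is the set of unordered pairs of vertices. The pairs outside $E$ are called \emph{non-edges}. For a set $F$ of non-edges, $G+F$ is the graph $(V,E\cup F)$. We write $\dist_H(u,v)$ for the least weight of a $u$-$v$ path in a graph $H$, and abbreviate $\dist_G$ to $d$. The \emph{diameter} of $H$ is the maximum of $\dist_H$. A minimum over the empty set is $\infty$, and a maximum over the empty set is $0$. The problem is the following.

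\medskip
\begin{tabular}{l p{9.5cm}}
{\sc Problem:} & Bounded Cost Minimum Diameter Edge Addition (\bcmd)\\
{\sc Input:} & A graph $G$, integer weights $w(e)\ge 0$ and integer costs $c(e)\ge 1$ for all $e\in[V]^2$, and an integer budget $B$.\\
{\sc Goal:} & Among the sets $F$ of non-edges of total cost at most $B$, find one for which $G+F$ has the smallest diameter.
\end{tabular}
\medskip

We denote the optimal diameter by $D$. An \emph{$(\alpha,\beta)$-approximation} spends at most $\alpha B$ and achieves diameter at most $\beta D$. We assume $B\geq 1$, since otherwise there is nothing to choose. Arithmetic operations and table accesses take unit time. Earlier results can be grouped by the costs and weights they allow.

\paragraph{Unit weights and unit costs.}
This case is already NP-hard~\cite{sbl}. Li et al.~\cite{lms} gave a polynomial-time $(1,4+2/D)$-approximation based on clustering, and Bil\`o et al.~\cite{bgp} proved that its ratio is in fact at most $2+2/D$.

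\paragraph{Unit costs and restricted weights.}
Constant ratios are attainable in polynomial time when all non-edges have the same weight~\cite{bgp,dz}, and when $G$ is a tree and the weights form a metric~\cite{bglp}.

\paragraph{Arbitrary costs and weights.}
Dodis and Khanna~\cite{dk} gave an approximation that exceeds the budget. The main theorem of Frati et al.~\cite{fggm} is a $(1,4)$-approximation with running time
\begin{equation}\label{eq:old}
O\big((3^BB^3+n+\log(Bn))\,Bn^2\big).
\end{equation}
Their algorithm picks $B+1$ cluster centers and joins them by a tree of minimum height. The proof has three parts. A layered digraph is used to compute shortest paths of bounded cost between all pairs. The cluster radius is bounded by contradiction, through two configurations of vertices with four inequalities each. Finally, the tree is found by a recurrence in the style of Dreyfus and Wagner~\cite{dw}, justified by three cases on the shape of the tree. We know of no simpler proof; later papers~\cite{ag,bglp} quote the clustering bound from~\cite{fggm}. Finding such a tree is a version of the shallow-light Steiner tree problem, for which the exact FPT algorithms in~\cite{bdz,gl} need unit lengths or take time growing with the length bound.

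\paragraph{Our results.}
We prove that \bcmd has a $(1,4)$-approximation with running time $O(3^BB^3n^2+n^3)$, which is within~\eqref{eq:old}. The only result we use without proof is that all distances in a graph can be computed in $O(n^3)$ time~\cite{floyd}. The simplification comes from two choices.
\begin{itemize}
\item We cut a tree \emph{at a purchased edge}, rather than at a branching vertex or a center. Both pieces then have a smaller budget, so we can use induction on the budget, and the path leading to the cut lies in $G$. This removes the bounded-cost shortest path stage entirely, along with the cases on the shape of the tree.
\item To bound the cluster radius, we discard, for each purchased edge, \emph{the center nearest to it}. One triangle inequality then replaces both configurations.
\end{itemize}

The two-phase plan, the statements of Lemmas~\ref{le:edge} and~\ref{le:cluster}, and the final estimate of the diameter are from~\cite{fggm}, whose clustering is adapted from~\cite{bgp}. We have not compared our proof of Lemma~\ref{le:edge} with the treatment of the restricted problem in~\cite{bgp}. The rule for choosing centers is that of Gonzalez~\cite{gonzalez}. Dynamic programming over subsets of terminals goes back to~\cite{dw}, and splitting a rooted tree at an edge is familiar from color-coding~\cite{ayz}.

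\section{Arbitrary Costs and Weights}

We first find a set $C$ of at most $B+1$ centers such that every vertex is within distance $D$ of $C$ in $G$. We then spend the budget to bring all centers within distance $D$ of a single vertex.

\subsection{Clustering}

Call a set of vertices \emph{$R$-separated} in a graph if any two distinct members of it are at distance at least $R$.

\begin{lemma}\label{le:edge}
Let $X\ne\emptyset$ be $R$-separated in a graph $H$ with non-negative weights, and let $e$ be a new edge of non-negative weight. Then $X\setminus\{z\}$ is $R$-separated in $H+e$ for some $z\in X$.
\end{lemma}

\begin{proof}
Choose $z\in X$ and an endpoint $u$ of $e$ so that $\dist_H(z,u)$ is minimum, and let $v$ be the other endpoint. Consider a path in $H+e$ between two distinct vertices of $X\setminus\{z\}$. If it avoids $e$, its weight is at least $R$. Otherwise, name its ends $p$ and $q$ so that it visits $p,u,v,q$ in this order. Its weight is at least
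\[
\dist_H(p,u)+\dist_H(v,q)\;\ge\;\dist_H(p,u)+\dist_H(u,z)\;\ge\;\dist_H(p,z)\;\ge\;R,
\]
where the first inequality holds by the choice of $z$ and $u$. \qed
\end{proof}

For $A\subseteq V$, let $d(v,A)=\min_{a\in A}d(v,a)$. Take any vertex $t_1$. For $j=2,\dots,B+2$, let $t_j$ be a vertex that maximizes $d(t_j,\{t_1,\dots,t_{j-1}\})$; repetitions are allowed. The set of \emph{centers} is $C=\{t_1,\dots,t_{B+1}\}$.

\begin{lemma}\label{le:cluster}
Every vertex $v$ satisfies $d(v,C)\le D$.
\end{lemma}

\begin{proof}
Let $R=d(t_{B+2},C)=\max_{v}d(v,C)$; we may assume $R>0$. For $i<j\le B+2$, the choice of $t_j$ gives
\[
d(t_i,t_j)\;\ge\; d(t_j,\{t_1,\dots,t_{j-1}\})\;\ge\; d(t_{B+2},\{t_1,\dots,t_{j-1}\})\;\ge\;R.
\]
So $t_1,\dots,t_{B+2}$ are distinct and $R$-separated in $G$. An optimal solution has at most $B$ edges, because each costs at least $1$. Insert them one at a time, applying Lemma~\ref{le:edge} to each. At least two vertices survive, and their distance in the resulting graph is at least $R$. Hence $R\le D$. \qed
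\end{proof}

\subsection{Cutting a tree at a non-edge}

For $v,y\in V$ and $1\le k\le B$, let
\[
\ell_k(v,y)=\min\{\,d(v,x)+w(xy)\;:\; xy \text{ is a non-edge with } c(xy)=k\,\}.
\]
This is the best way to travel from $v$ inside $G$ and then enter $y$ along a single non-edge of cost $k$.

For $v\in V$, $S\subseteq C$, and $0\le j\le B$, we define $h_j(v,S)$ to be the smallest of the following \emph{candidates}:
\begin{gather}
\max_{s\in S}\,d(v,s), \label{eq:stay}\\
\max\{\,h_a(v,S\setminus S'),\;\; \ell_k(v,y)+h_b(y,S')\,\}. \label{eq:cut}
\end{gather}
There is one candidate~\eqref{eq:cut} for each choice of $y\in V$, $S'\subseteq S$, and integers $a,b\ge0$ and $k\ge1$ with $a+b+k=j$. Since $a,b<j$, this is a definition by recursion on $j$; for $j=0$ only~\eqref{eq:stay} is present. Informally, to reach $S$ from $v$ we either buy nothing, or buy a non-edge entering $y$ and reach $S'$ through it.

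We now compare $h$ with rooted trees whose edges are taken from $[V]^2$. The \emph{cost} of such a tree $T$ is the total cost of the non-edges of $G$ that it uses. Its \emph{height} $\hbar(T)$ is the largest weight of a path in $T$ starting at the root.

\begin{lemma}\label{le:tree}
If a tree $T$ rooted at $v$ has cost at most $j$ and contains the vertices of $S$, then $h_j(v,S)\le\hbar(T)$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $T$ uses no non-edge, then candidate~\eqref{eq:stay} is at most $\hbar(T)$. Otherwise, let $xy$ be the first non-edge on some path in $T$ from the root, with $x$ the parent of $y$. The path in $T$ from $v$ to $x$ lies in $G$, so for $k=c(xy)$ we have $\ell_k(v,y)\le\dist_T(v,y)$.

Deleting $xy$ leaves a tree $T_v$ rooted at $v$ and a tree $T_y$ rooted at $y$. Let $S'$ be the part of $S$ in $T_y$, let $b$ be the cost of $T_y$, and let $a=j-k-b$. Then $T_v$ has cost at most $a$ and contains $S\setminus S'$. By induction,
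\begin{align*}
h_a(v,S\setminus S')&\le\hbar(T_v)\le\hbar(T),\\
\ell_k(v,y)+h_b(y,S')&\le\dist_T(v,y)+\hbar(T_y)\le\hbar(T).
\end{align*}
Thus the corresponding candidate~\eqref{eq:cut} is at most $\hbar(T)$. \qed
\end{proof}

\subsection{Constructing the augmentation}

Every finite value of $h$ is achieved by a set of non-edges.

\begin{lemma}\label{le:build}
If $h_j(v,S)$ is finite, then there is a set $F$ of non-edges of total cost at most $j$ such that $\dist_{G+F}(v,s)\le h_j(v,S)$ for all $s\in S$.
\end{lemma}

\begin{proof}
We again use induction on $j$. If~\eqref{eq:stay} is a smallest candidate, take $F=\emptyset$. Otherwise, fix a smallest candidate~\eqref{eq:cut} and a non-edge $xy$ that attains $\ell_k(v,y)$. Let $F$ consist of $xy$ and the two sets given by induction for $h_a(v,S\setminus S')$ and $h_b(y,S')$. Its cost is at most $k+a+b=j$. In $G+F$, the vertices of $S\setminus S'$ are within distance $h_a(v,S\setminus S')$ of $v$. Going through $y$, those of $S'$ are within distance $\ell_k(v,y)+h_b(y,S')$ of $v$. \qed
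\end{proof}

The four lemmas give the theorem.

\begin{theorem}\label{thm:main}
The \bcmd problem admits a $(1,4)$-approximation algorithm that runs in $O(3^BB^3n^2+n^3)$ time, and hence within the bound~\eqref{eq:old}.
\end{theorem}

\begin{proof}
The algorithm computes $d$, $C$, $\ell$, and $h$, and fixes any vertex $r$. It returns the set $F$ of Lemma~\ref{le:build} for $h_B(r,C)$, or $F=\emptyset$ if this value is infinite. In both cases $F$ costs at most $B$.

If $D=\infty$, the bound on the diameter is trivial. Otherwise, take a shortest path tree rooted at $r$ in an optimally augmented graph. It contains $C$, has cost at most $B$, and has height at most $D$. Hence $h_B(r,C)\le D$ by Lemma~\ref{le:tree}. In $G+F$, every center is therefore within distance $D$ of $r$ by Lemma~\ref{le:build}, and every vertex is within distance $D$ of a center by Lemma~\ref{le:cluster}. So every vertex is within distance $2D$ of $r$, and the diameter is at most $4D$.

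It remains to bound the running time. The distances $d$ take $O(n^3)$ time, and from them $C$ is found in $O(B^2n)$ time. The table $\ell$ takes $O(Bn^2+n^3)$ time: initialize it to $\infty$ and scan the triples $(v,x,y)$, each of which affects at most one entry. We fill the table $h$ in order of increasing $j$. The candidates~\eqref{eq:stay} take $O(2^BB^2n)$ time in total. There are at most $3^{B+1}$ pairs $S'\subseteq S\subseteq C$, $n^2$ pairs $(v,y)$, and $B^3$ triples $(a,b,k)$, so the candidates~\eqref{eq:cut} take $O(3^BB^3n^2)$ time in total. Finally, we store a minimizer with each entry of $\ell$ and $h$. The recursion in Lemma~\ref{le:build} then yields $F$ in $O(B)$ steps, since it spends at least one unit of the budget whenever it branches. \qed
\end{proof}

\end{document}
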